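\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Parallel sections and Milnor's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A section $S$ of a surface bundle over a surface of genus $h\geq 2$ can be parallel for a flat connection only if $|[S]^2|\leq h-1$. This inequality of Milnor is behind the non-parallel sections found by Bestvina, Church and Souto, and by Baykur. We prove that it is the only obstruction whenever the monodromy along some nonseparating simple closed curve is periodic or pseudo-Anosov. For an arbitrary bundle with a section, it is the only obstruction after passing to a finite cover of the base, and also after adding one trivial handle to the base. We also extend Baykur's infinite families of flat bundles with non-parallel sections to all fiber and base genera at least two, and to every possible self-intersection number violating the inequality.
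\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{M} proved that an oriented plane bundle over the closed surface $\Sigma_h$, $h\geq1$, has a flat linear connection if and only if its Euler number is at most $h-1$ in absolute value. Wood \cite{W} showed that the threshold for circle bundles is $2h-2$. Both bounds bear on a section $S$ of a bundle with fiber $\Sigma_g$, $g\geq 2$. One always has $|[S]^2|\leq 2h-2$ \cite{Mo,BKM}. If $S$ is parallel for a flat connection, then its normal bundle is flat, and so
\begin{equation}\label{milnor}
|[S]^2|\leq h-1 .
\end{equation}

Bestvina, Church and Souto \cite{BCS} used \eqref{milnor} to find sections that are parallel for no flat connection, as a step towards the question of whether every surface bundle over a surface is flat (see \cite{MT}). Baykur \cite{B} then constructed infinitely many homotopy types of flat bundles with such a section for all $g,h\geq 2$, except for $(g,h)=(2,2)$ and $(2,3)$. His bundles are flat because their monodromy consists of twists along disjoint curves. This leaves the problem of deciding which sections can be made parallel. Our main theorem is a converse to \eqref{milnor}. Throughout, bundles are oriented and connections are smooth.

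\begin{thm}\label{main}
Let $X\to\Sigma_h$ be a genus $g$ surface bundle, $g,h\geq 2$, with disjoint sections $S_1,\dots,S_r$, $r\geq1$. Regard its monodromy as taking values in the mapping class group of $\Sigma_g$ with $r$ marked points.
\begin{enumerate}
\item[(a)] Suppose that the monodromy along some nonseparating simple closed curve is periodic or pseudo-Anosov. Then $X$ has a flat connection for which $S_j$ is parallel exactly when $|[S_j]^2|\leq h-1$.
\item[(b)] With no assumption on the monodromy, the pullback of $X$ to some finite cover of $\Sigma_h$ has a flat connection for which the pullback of $S_j$ is parallel exactly when $|[S_j]^2|\leq h-1$.
\end{enumerate}
\end{thm}

\noindent In particular, under the hypothesis of (a), a bundle with a section $S$ has the property in Baykur's theorem (the bundle is flat, but $S$ is never parallel) if and only if $|[S]^2|\geq h$.

Earlier existence results use \emph{stabilization}, that is, fiber sum with $\Sigma_g\times\Sigma_k$. Kotschick and Morita \cite{KM} showed that every bundle becomes flat for some $k$. Bowden \cite[Theorem 2.5]{Bow} made a section parallel after a stabilization, provided $2g-2$ divides $[S]^2$. These arguments use the perfectness of $\Diff_0$ and give no bound on $k$. In fact commutator length on $\Diff_0(\Sigma_g)$ is unbounded \cite{BHW}. We determine exactly which $k\geq 1$ work.

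\begin{cor}\label{stab}
Let $S$ be a section of any genus $g\geq2$ bundle over $\Sigma_h$, $h\geq1$, and let $k\geq1$. Extend $S$ by a constant section to the fiber sum with $\Sigma_g\times\Sigma_k$. The extended section is parallel for some flat connection if and only if $k\geq |[S]^2|-h+1$.
\end{cor}

A variation on Baykur's own construction completes the range of his theorem.

\begin{thm}\label{families}
For all $g,h\geq 2$ and all $n$ with $h\leq |n|\leq 2h-2$, there are infinitely many homotopy types of $4$-manifolds which are flat genus $g$ bundles over $\Sigma_h$ with a section of self-intersection $n$. This section is parallel for no flat connection.
\end{thm}

We expect the conclusion of Theorem~\ref{main}(a) to hold without its hypothesis, but we do not prove this, and we do not settle whether all surface bundles over surfaces are flat. Remark~\ref{left} describes the case that is left.

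\section{Lifting commutator relations}

The goal of this section is the following extension theorem. For fillings of flat circle bundles after stabilization, compare \cite[Proposition 5.1]{Bow}.

\begin{thm}\label{extension}
Let $Y$ be a compact connected surface with $\partial Y\neq\emptyset$ and $\chi(Y)<0$. Let $X\to\Sigma_h$, $h\geq2$, be a $Y$-bundle whose monodromy preserves each boundary component. Suppose that the monodromy along some nonseparating simple closed curve is a periodic or pseudo-Anosov mapping class of the interior of $Y$. Then every flat connection on $\partial X$ extends to a flat connection on $X$ which is a product on a collar of $\partial X$.
\end{thm}

Cap off $Y$ by disks to get a closed surface $\Sigma$, and let $P$ be the set of their centers. Homeomorphisms of $\Sigma$ will preserve the orientation and fix $P$ pointwise. Mapping classes are taken relative to $P$, and convergence is uniform unless we say otherwise. We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^yx=yxy^{-1}$.

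The monodromies $a_1,b_1,\dots,a_{h-1},b_{h-1},u,t$ of a standard system of generators of $\pi_1(\Sigma_h)$ satisfy $c\,[u,t]=1$, that is,
\[
cu=tut^{-1},\qquad\text{where } c=\prod_{i<h}[a_i,b_i].
\]
Any nonseparating simple closed curve can serve as the generator with monodromy $u$. We denote representatives of these classes by the corresponding capital letters, put $C=\prod_{i<h}[A_i,B_i]$, and call
\[
E=C\,[U,T]=CU\,(TUT^{-1})^{-1}
\]
their \emph{error}. We will first make the error $C^0$-small, then move it close to $P$, and finally remove it.

\subsection{Products of commutators and laminations} \

Give $\Sigma\setminus P$ a complete hyperbolic metric of finite area. We use geodesic laminations of two kinds: finite systems of disjoint geodesics from cusp to cusp, and compact minimal filling laminations. For a mapping class $x$, we write $x\nu$ for the geodesic representative of the image of $\nu$.

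\begin{lem}\label{chain}
Let $\nu_0$ be a lamination of either kind. Let $\nu_1,\nu_2,\dots,\nu_N=c\nu_0$ be its successive images under the letters of $c$, read from right to left. There are homeomorphisms $A_i,B_i$ representing $a_i,b_i$ such that the corresponding letters of $C$ carry each $\nu_j$ onto $\nu_{j+1}$. In particular $C(\nu_0)=c\nu_0$.
\end{lem}

\begin{proof}
Each generator occurs twice in $c$. So it suffices to know that, for two laminations $\alpha,\beta$ of the same kind, a mapping class $x$ has a representative carrying $(\alpha,\beta)$ to $(x\alpha,x\beta)$. For arc systems this is the uniqueness of minimal position \cite[\S2.3]{FM}.

For distinct minimal filling laminations it is the construction of Casson and Bleiler \cite[proof of Lemma 6.1]{CB}. The action of $x$ on the circle at infinity gives a homeomorphism $\alpha\cap\beta\to x\alpha\cap x\beta$. One extends it linearly over the remaining leaf segments, and then over the complementary polygons, of which finitely many contain a point of $P$. If $\alpha=\beta$, replace $\beta$ by any other such lamination.
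\end{proof}

For the last commutator $[A,B]$ of $C$, the conditions in the lemma read
\begin{equation}\label{pairs}
B(\nu_1,\nu_2)=(\nu_0,\nu_3),\qquad A(\nu_2,\nu_3)=(\nu_1,\nu_4),
\end{equation}
and similarly for the others. Hence the lemma remains true if we move $\nu_1,\dots,\nu_{N-1}$, as long as each pair appearing in these conditions changes by an ambient isotopy.

\subsection{Approximate solutions} \

\begin{prop}\label{approx}
Under the hypothesis of Theorem~\ref{extension}, and for a suitable standard system of generators, there are homeomorphisms $A_i,B_i,U$ representing $a_i,b_i,u$, homeomorphisms $U_n$ representing $u$, and homeomorphisms $T_n$ representing elements of $t\langle u\rangle$, with the following properties. Here $G=\langle A_i,B_i,U\rangle$.
\begin{enumerate}
\item[(i)] $U_n\to U$ and $T_nU_nT_n^{-1}\to CU$.
\item[(ii)] For some $\epsilon=\pm1$ and some open set $W\supset P$, the maps $T_n^{\epsilon}$ converge on compact subsets of $W$ to a locally constant map $\zeta\colon W\to\Sigma$, with finite image and with $\zeta|_P=\id$.
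\item[(iii)] Every $G$-orbit meets $W$, and the $G$-orbit of every point of $\zeta(W)$ meets $W_P=\zeta^{-1}(P)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof when $u$ can be chosen periodic]
Choose the metric so that $u$ is represented by an isometry $U$. Let $\lambda$ be a $U$-invariant system of geodesic arcs cutting $\Sigma\setminus P$ into ideal polygons \cite{EP}, and let $K$ be a $U$-invariant dual spine. Put $\mu'=t\lambda$ and $\mu=u\mu'=U(\mu')$. Then $c\mu=tu\lambda=\mu'$. We apply Lemma~\ref{chain} with $\nu_0=\mu$, so that $CU$ preserves $\mu'$.

We first arrange (iii) for $W=\Sigma\setminus K$. Let $I_A$ be the finite set of transverse crossings of $\nu_2$ with $\nu_3$, and $I_B$ that of $\nu_2$ with $\nu_1$. Push $\nu_2$ slightly near $I_A\cap I_B$ to make these sets disjoint. Move $K$ equivariantly so that it meets each $\nu_j$ in a finite set. By \eqref{pairs}, we may precompose $A$ with any isotopy preserving $\nu_2$ and $\nu_3$, and such isotopies can move every point outside $I_A\cup P$. By general position we can thus make $K\cap A^{-1}(K)$ finite and disjoint from $I_B$. In the same way we make $B^{-1}(K)$ miss this finite set. Now no $G$-orbit is contained in $K$.

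Let $T_0$ represent $t$, with $T_0(\lambda)=\mu'$. Then $T_0^{-1}CUT_0=UH$, where $H$ is isotopic to the identity and preserves $\lambda$. So $H$ preserves each oriented arc and each polygon. Foliate a band about each arc by parallel arcs, invariantly under $U$. Perturbing $H$ near $P\cup\lambda$, we get $H_n\to H$ such that $H_n$ is the identity near $P$ and preserves every arc in some thinner invariant bands.

Let $N_n$ be the complement of invariant disks about $P$, of diameter less than $1/n$, on which $H_n$ is the identity. Define an equivariant collapse $r_n\colon N_n\to K$ by sending each arc of the thinner bands to a point of the dual edge, and the rest of each polygon to the dual vertex. Then $r_nH_n=r_n$. Choose a homeomorphism $\eta_n$ of $\Sigma$, isotopic to the identity and commuting with $U$, which is within $1/n$ of $r_n$ on $N_n$. Then $\eta_nH_n\eta_n^{-1}\to\id$, so
\[
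U_n=\eta_nUH_n\eta_n^{-1},\qquad T_n=T_0\eta_n^{-1}
\]
satisfy (i). A compact subset of $W$ eventually misses $\eta_n(N_n)$, so $T_n$ converges on each component of $W$ to its marked point. This gives (ii) with $\epsilon=1$, and (iii) follows since $W_P=W$.
\end{proof}

\subsection{The pseudo-Anosov case} \

To finish the proof of Proposition~\ref{approx}, we may assume that no nonseparating simple closed curve has periodic monodromy. Among such curves with pseudo-Anosov monodromy $u$, choose one for which the set $Z$ of singular and marked points of $u$ is as large as possible. Let $\lambda$ and $\lambda^-$ be the attracting and repelling laminations of $u$. Let $\varphi$ be a pseudo-Anosov representative of $u$, and $\F$ its stable foliation, whose leaves $\varphi$ contracts. We use \cite{FLP,I,PH} for standard facts about these objects.

\begin{lem}\label{limit}
We have $t\lambda\neq\lambda,\lambda^-$, and $u^nt\lambda\to\lambda$ in the Hausdorff topology.
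\end{lem}

\begin{proof}
The stabilizer of $\lambda$ fixes $\lambda^-$ and maps onto $\Z$ with finite kernel. If $t\lambda=\lambda$, the Euclidean algorithm gives a primitive word in $u,t$ of finite order. If $t\lambda=\lambda^-$, then $t$ exchanges $\lambda$ and $\lambda^-$ and has finite order. Primitive words in $u,t$ are monodromies of nonseparating simple closed curves, so both cases are excluded.

By the north-south dynamics of $u$, the class $u^nt$ is pseudo-Anosov for large $n$, and its attracting and repelling measured laminations converge projectively to $\lambda$ and $t^{-1}\lambda^-$. A filling pair of measured laminations is the horizontal and vertical pair of a unique quadratic differential, which depends continuously on the pair \cite{GM}. The number of points which are zeros or are marked is lower semicontinuous. By the choice of $u$, the differential of $(\lambda,t^{-1}\lambda^-)$ has at most $|Z|$ such points, and hence so does that of $(t\lambda,\lambda^-)$. The vertical foliation of the latter is Whitehead equivalent to $\F$. Since $\F$ has no saddle connections, every equivalent foliation not isotopic to $\F$ has more than $|Z|$ such points. Thus $t\lambda$, and so every $u^nt\lambda$, is represented by a foliation transverse to $\F$.

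A Hausdorff limit of the $u^nt\lambda$ consists of $\lambda$ and possibly some diagonals of its complementary regions. Lift such a region to the universal cover of $\Sigma\setminus P$. Its ideal vertices alternate with the endpoints of the separatrices of $\F$ issuing from the corresponding point of $Z$. So a line which avoids $Z$, and has endpoints close to those of a diagonal, crosses at least two of these separatrices. A line transverse to $\F$ cannot do so. Hence there are no diagonals.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{approx}]
\emph{Step 1: transversality.}
Opening up initial segments of the unstable separatrices gives a fibered neighborhood of a train track carrying $\lambda$, with ties along $\F$. A thin neighborhood of the geodesic lamination $\lambda$, with its ties, is a fibered neighborhood of a track carried by this one. So, after conjugating $\varphi$ by an isotopy, we may assume that near $\lambda$ the foliation $\F$ is tangent to a continuous line field transverse to $\lambda$. Every geodesic lamination close to $\lambda$ is then transverse to $\F$ and misses $Z$. Conjugate the system of generators by a large power of the generator with monodromy $u$. By Lemma~\ref{limit}, we may then assume that
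\[
\mu'=t\lambda\qquad\text{and}\qquad \mu=u\mu'
\]
are transverse to $\F$. They are distinct, and $c\mu=\mu'$. Put $W=\Sigma\setminus\mu'$, and let $W_P$ be the union of the components of $W$ that meet $P$.

\smallskip
\emph{Step 2: every orbit meets $W$.}
Form the laminations $\nu_j$ of Lemma~\ref{chain} with $\nu_0=\mu$. By \eqref{pairs}, the sequence $\nu_0,\nu_3,\nu_2,\nu_1,\nu_4$ changes value an even number of times, and likewise for each commutator. If the $\nu_j$ took only two values, we would get $\mu=\mu'$. So one of them, say $\nu$, differs from both $\mu$ and $\mu'$.

By the estimate of Birman and Series \cite{BS}, each of these laminations is covered by strips of width $e^{-m}$ whose number is polynomial in $m$. Hence $\mu\cap\mu'$ is covered by polynomially many balls of radius $O(e^{-m})$. Take a finite-dimensional family of diffeomorphisms $k_v$, with $k_0=\id$, such that $v\mapsto k_v^{-1}(x)$ is a submersion for all $x\in\mu\cap\mu'$. The set of small $v$ for which $k_v(\nu)$ meets $\mu\cap\mu'$ has measure at most $e^{-m}$ times a polynomial in $m$, so it is null. Thus there is a diffeomorphism $k$, arbitrarily $C^1$-close to the identity, with
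\begin{equation}\label{triple}
k(\nu)\cap\mu\cap\mu'=\emptyset .
\end{equation}

We claim that $(k(\nu),\nu_j)$ is ambient isotopic to $(\nu,\nu_j)$ whenever $\nu_j\neq\nu$. Near $\nu$, extend the tangent lines of $\nu$ and $\nu_j$ to transverse Lipschitz line fields, with foliations $\mathcal G$ and $\mathcal T$ respectively. Slide each point $x$ along $\mathcal T$ to the $k$-image of the local $\mathcal G$-leaf of $x$. This map is increasing on the leaves of $\mathcal T$. It stays so if we truncate its displacement at $\pm\rho$, where $\rho\geq0$ is a $\frac12$-Lipschitz function supported near $\nu$ and positive on $\nu$. For $k$ close to the identity, the result is a homeomorphism, isotopic to the identity, which preserves $\nu_j$ and takes $\nu$ to $k(\nu)$.

We may therefore replace every occurrence of $\nu$ by $k(\nu)$ before choosing $A_i,B_i$. Now $\mu$ and $k(\nu)$ are images of $\mu'$ under words in $A_i,B_i$. By \eqref{triple}, no orbit is contained in $\mu'$.

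\smallskip
\emph{Step 3: the map $U$.}
Conjugating $\varphi$ by an isotopy supported near $Z\setminus P$, assume that $Z$ misses all the $\nu_j$. Each of $\lambda,\mu,\mu',\varphi(\mu')$ is transverse to $\F$ and has $|Z|$ complementary regions. By the index formula every region contains a point of $Z$, hence exactly one. The separatrices from this point run to the sides of the region, one to each side, and form a star. The rest of the region consists of spikes, foliated by segments of $\F$ whose lengths tend to zero along the spike.

In the universal cover, a line transverse to $\F$ meets each leaf at most once. So corresponding leaves of the isotopic laminations $\varphi(\mu')$ and $\mu$ cross the same leaves and separatrices of $\F$. Sliding along $\F$ thus defines a homeomorphism $\varphi(\mu')\to\mu$ which preserves the order on each leaf. Extend it over the stars, and then continuously over the segments of each spike, making it the identity near $Z$. Since the segments shrink, we obtain a homeomorphism $R$ of $\Sigma$. It is increasing on each leaf of $\F$ and isotopic to the identity. Put
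\[
U=R\varphi .
\]
Then $U(\mu')=\mu$, so $CU$ preserves $\mu'$.

The open set $\Omega=\bigcup_{m\geq0}U^{-m}(W_P)$ is dense. Indeed, suppose that an open disk $O$ misses it. Since $\mu'$ lies in the closure of $W_P$, the disks $U^m(O)$, $m\geq1$, miss $W_P$, $\mu'$ and $\mu$. So they lie in unpunctured complementary polygons of $\mu\cup\mu'$, and their lifts have uniformly bounded diameter. But $U$ permutes the leaves of $\F$ as $\varphi$ does, so it multiplies the transverse distance between lifted leaves by the stretch factor. This is a contradiction.

Precompose $A_1$ with an isotopy supported near $Z\setminus P$, away from all the $\nu_j$, so that $A_1(Z)\subset\Omega$. Then the orbit of each point of $Z$ meets $W_P$.

\smallskip
\emph{Step 4: the sequences.}
This step is in the spirit of Handel's global shadowing \cite{H}. Slide each leaf of $\lambda$ along $\F$ onto the corresponding line of the unstable foliation. The two ends of a segment of a spike get the same image. So we can extend to a continuous map $\pi\colon\Sigma\to\Sigma$ which is constant on these segments and on the stars. It is nondecreasing on the leaves of $\F$. Moving each point $x$ only a fraction $s<1$ of the way to $\pi(x)$ therefore gives a homeomorphism $\pi_s$ preserving each leaf. Choose $s_n$ so that
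\[
\eta_n=\varphi^{-n}\pi_{s_n}
\]
is within $1/n$ of $\varphi^{-n}\pi$. We only use those $n$ for which $\varphi^n$ fixes $Z$ pointwise. The map $\pi$ sends a compact subset of $\Sigma\setminus\lambda$ into finite pieces of unstable separatrices. Hence on each component of $\Sigma\setminus\lambda$ the maps $\eta_n$ converge, on compact subsets, to a point of $Z$.

Let $T_0$ represent $t$, with $T_0(\lambda)=\mu'$. The map $V=T_0^{-1}CUT_0$ represents $u$ and preserves $\lambda$. So $\pi V(x)$ and $\varphi\pi(x)$ are joined by a path in an unstable leaf, possibly a singular one, and by compactness the length of this path is bounded independently of $x$. Applying $\varphi^{-n}$, we get
\begin{equation}\label{first}
\eta_nV\eta_n^{-1}\to\varphi .
\end{equation}
We also have
\begin{equation}\label{second}
\eta_n^{-1}R\eta_n\to\id .
\end{equation}
To see this, let $I$ be the segment of $\F$ from a point moved by $\eta_n^{-1}R\eta_n$ to its image. Then $\eta_n(I)$ runs from some $y$ to $R(y)\neq y$. It contains no fixed point of $R$, because $R$ is increasing, so it avoids a fixed neighborhood of $Z$. Thus, given a compact set $D\subset\Sigma\setminus\lambda$, all such segments $I$ miss $D$ once $n$ is large. Segments of $\F$ missing a large enough $D$ are uniformly short, since $\lambda$ contains no segment of $\F$. This proves \eqref{second}.

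Put $U_n=R\,\eta_nV\eta_n^{-1}$ and $T_n=T_0\eta_n^{-1}$, which represents $tu^n$. By \eqref{first} and \eqref{second}, we have $U_n\to U$ and
\[
T_nU_nT_n^{-1}=T_0(\eta_n^{-1}R\eta_n)VT_0^{-1}\to CU .
\]
This is (i). Property (ii) holds with $\epsilon=-1$ and $\zeta(W)=Z$, and (iii) was arranged in Steps 2 and 3.
\end{proof}

\subsection{Moving the error to the marked points} \

\begin{prop}\label{concentrate}
For the generators of Proposition~\ref{approx}, there are diffeomorphisms $A_i,B_i,U,T$ representing $a_i,b_i,u,t$, and a union $\Delta$ of disjoint open disks about the points of $P$, such that $A_i$ and $B_i$ are the identity on $\Delta$ for $i<h$, and the error has compact support in $\Delta$.
\end{prop}

\begin{proof}
We use the fact that a homeomorphism of a surface can be approximated by diffeomorphisms, with no change near a closed set near which it is already a diffeomorphism \cite{Mu}.

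We work with sequences of diffeomorphisms, ignoring finitely many terms. For $O\subset\Sigma$ open, let $\N(O)$ be the group of sequences which converge to the identity and are supported in some fixed compact subset of $O$. Conjugation by a sequence converging to a homeomorphism $\gamma$ takes $\N(O)$ to $\N(\gamma O)$. In particular $\N(O)$ is normal in $\N(\Sigma)$. Moreover,
\begin{equation}\label{frag}
\N(O\cup O')=\N(O)\,\N(O').
\end{equation}
Indeed, given $(e_n)\in\N(O\cup O')$, consider the embeddings equal to $e_n$ near $\Sigma\setminus O'$ and to the identity near $\Sigma\setminus O$. They converge to the inclusion. By Edwards and Kirby \cite{EK} they extend, after shrinking their domain, to homeomorphisms converging to the identity. Smoothing these gives the first factor.

Approximate the maps $A_i,B_i$ of Proposition~\ref{approx} by sequences of diffeomorphisms whose $n$-th terms are the identity on a union of disks $\Delta_n$ shrinking to $P$. Replace $(U_n,T_n)$ by close smooth approximations of a subsequence, so that (i) and (ii) still hold, and
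\begin{equation}\label{inside}
T_n^\epsilon(D)\subset\Delta_n\quad\text{for each compact $D\subset W_P$ and all large $n$.}
\end{equation}
From now on capital letters denote these sequences, while $G$ remains the group of Proposition~\ref{approx}. By (i) we have $E\in\N(\Sigma)$.

Put $(A_h,B_h)=(U,T)$ and $Q_i=\prod_{j\leq i}[A_j,B_j]$. Multiplying one generator by $k$ changes the error as follows:
\begin{align}
B_i\mapsto kB_i &: \qquad E\mapsto {}^{Q_{i-1}A_i}k\cdot{}^{Q_i}k^{-1}\cdot E, \label{moveB}\\
A_i\mapsto kA_i &: \qquad E\mapsto {}^{Q_{i-1}}k\cdot{}^{Q_iB_i}k^{-1}\cdot E. \label{moveA}
\end{align}
We use these moves in two ways, always with $k\in\N(\Sigma)$. They then leave the limits in (i) and (ii), and the mapping classes, unchanged.

\smallskip
\emph{Transport. If $W_0\supset P$ is open and $E\in\N(G\cdot W_0)$, we can arrange that $E\in\N(W_0)$.}
Use \eqref{moveB} for $i\leq h$ and \eqref{moveA} for $i<h$. In these moves the conjugating sequences converge. One new factor is conjugate to the inverse of the other by, respectively,
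\[
Q_{i-1}A_iQ_i^{-1}={}^{Q_{i-1}A_iB_i}A_i
\qquad\text{or}\qquad
Q_iB_iQ_{i-1}^{-1}={}^{Q_{i-1}A_iB_i}B_i .
\]
By induction on $i$, these elements with $i<h$ generate the same group as the $A_i,B_i$ with $i<h$. For $i=h$ the first one is $CUE^{-1}$. So their limits generate $G$.

Let $\gamma$ be one of these limits or its inverse. Suppose that $E\in\N(O\cup O')$ with $O\cap P=\emptyset$, and write $E=ee'$ as in \eqref{frag}. Choose $k$ so that the appropriate new factor is $e^{-1}$. By normality, the new error lies in $\N(\gamma O\cup O')$. Now cover the supports of $E$ by $W_0$ and finitely many translates of $W_0\setminus P$, and bring each translate back to $W_0\setminus P$ one letter at a time. This proves the claim. Each $k$ used is supported in a fixed compact set missing $P$. Hence \eqref{inside} is preserved, and $A_i,B_i$ remain the identity on $\Delta_n$ for $i<h$.

\smallskip
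\emph{Contraction.} Use \eqref{moveA} for $i=h$, which gives $E\mapsto{}^Ck\cdot E\cdot{}^Tk^{-1}$. If $\epsilon=-1$ and $E\in\N(W)$, take $k={}^{T^{-1}}E$. The new error is ${}^{CT^{-1}}E$. If $\epsilon=1$ and ${}^{C^{-1}}E\in\N(W)$, take $k={}^{C^{-1}}E^{-1}$. The new error is ${}^{TC^{-1}}E$. In both cases (ii) shows that $k$ and the new error tend to the identity. It also shows that the supports of the new error accumulate only on $\zeta(W)$, or on its image under $\lim C\in G$.

\smallskip
By the first part of (iii), we can transport the error into $W$, or into its image under $\lim C$, and contract it. It then lies in $\N(G\cdot W_P)$, by the second part of (iii). Transport it into $W_P$, or its image under $\lim C$, and contract it again. By \eqref{inside}, its $n$-th term is now supported in $\Delta_n$. Fix a large $n$. The resulting $T$ represents $tu^m$ for some $m$, and replacing it by $TU^{-m}$ does not change $[U,T]$.
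\end{proof}

\subsection{Removing the error in a collar} \

The last step uses the displacement trick of Burago, Ivanov and Polterovich \cite{BIP}.

\begin{proof}[Proof of Theorem~\ref{extension}]
Extend the given connection as a product over a collar, and arbitrarily over the rest of $X$. Its holonomies along our generators are diffeomorphisms of $Y$, which we call the \emph{models}. Their error is isotopic to the identity relative to $\partial Y$. The identity component of $\Diff(Y\text{ rel }\partial Y)$ is contractible \cite{ES}. So it suffices to find diffeomorphisms with trivial error that are isotopic to the models relative to a neighborhood of $\partial Y$.

Start from Proposition~\ref{concentrate}. Change $U$ and $T$ very close to $P$ so that they are the identity near $P$. The error is still supported in $\Delta$. Remove small disks about $P$ and identify what is left with $Y$. We describe the construction at one boundary component; it is carried out at all of them. Choose a collar $S^1\times[0,5)$, with boundary $S^1\times\{0\}$, such that:
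\begin{itemize}
\item $A_i$ and $B_i$ are the identity on the whole collar for $i<h$;
\item $U$ and $T$ are the identity over $[0,4]$;
\item the error $e'$ is supported over $(4,5)$.
\end{itemize}

Over $[0,3]$, redefine each generator as $(\theta,s)\mapsto(f_s(\theta),s)$. Here $f_s$ is a path in $\Diff^+(S^1)$, constant near its ends, from the boundary value of the model to the identity. For the generators other than $T$, let $f_s=\id$ for $s\geq\frac12$, and choose the homotopy class of the path so that the generator is isotopic to its model. This is possible because the two differ only by boundary twists. For $T$, let $f_s$ be constant on $[0,2]$. The boundary values satisfy the surface relation, so the error is now $ee'$, with $e$ supported over $(0,1)$.

Let $\Theta$ be a reparametrization of the coordinate $s$, supported over $(0,2)$, which carries the support of $e$ into $S^1\times(1,2)$. It commutes with $T$, so replacing $U$ by $U\Theta$ does not change the error. Next replace $T$ by $eT$. By \eqref{moveB}, the error becomes $E=de'$, where $d={}^{CU}e$ is supported over $(1,2)$. Finally, insert twists in $T$ over $[2,3]$ to make it isotopic to its model. This does not change $E$, since the other generators are the identity there.

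Choose a compact interval $J\subset(1,2)$ such that $d$ is supported over the interior of $J$, and $e'$ over that of $J+3$. Let $d'$ be the translate of $e'$ to $S^1\times J$. All generators are now isotopic to their models, so $E$ is isotopic to the identity relative to $\partial Y$. The boundary twists of $Y$ are independent, because $\chi(Y)<0$. Hence $dd'$ lies in the identity component of the group of compactly supported diffeomorphisms of the open annulus $S^1\times\operatorname{int}J$. This group is perfect \cite{T}, so we can write
\[
d_{m+1}d_m\cdots d_1d_0=1,\qquad d_0=d,\quad d_{m+1}=d',\quad d_i=[x_i,y_i]\ \ (1\leq i\leq m),
\]
with $x_i,y_i$ in this group.

Let $F$ be a reparametrization of $s$, supported over $(1,5)$, such that $F(J),\dots,F^m(J)$ are disjoint intervals in $(3,4)$, and $F^{m+1}$ is the translation by $3$ on $J$. Put
\[
x=\prod_{i=1}^m{}^{F^i}x_i,\qquad y=\prod_{i=1}^m{}^{F^i}y_i,\qquad z=\prod_{i=0}^m{}^{F^i}(d_i\cdots d_0).
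\]
Comparing the two sides over each interval $F^i(J)$, we find
\[
[z,F]=\prod_{i=0}^{m+1}{}^{F^i}d_i=E\,[x,y].
\]
Multiply $z$ by twists near $s=5$, outside the support of $F$, to make it isotopic to the identity. This does not change $[z,F]$.

Now replace $(A_1,B_1)$ by $(FA_1,zB_1)$, and $(U,T)$ by $(xU,yT)$. The isotopy classes do not change. The old $A_1,B_1$ commute with $F$ and $z$, and the old $U,T$ commute with $x$ and $y$. So the new error is $[F,z]\,E\,[x,y]=1$.
\end{proof}

\section{Flat connections and parallel sections}

We now glue the connections of Theorem~\ref{extension} to each other and to flat disk bundles.

\begin{lem}\label{disks}
If $|n|\leq 2h-2$, the disk bundle over $\Sigma_h$ with Euler number $n$ has a flat connection which is a product near the boundary. If $|n|\leq h-1$, the connection can be chosen so that the zero section is parallel.
\end{lem}

\begin{proof}
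In the first case there is a representation $\pi_1(\Sigma_h)\to PSL(2,\R)$ with Euler number $n$ \cite{G}, and it acts smoothly on the closed unit disk. In the second case there is one into $GL^+(2,\R)$ \cite{M}. It acts smoothly on the closed hemisphere of rays in $\R^2\times[0,\infty)$ and fixes the pole.

We flatten these actions at the boundary as in Parkhe \cite{P}. In a collar, each element has the form $(\theta,\rho)\mapsto(f(\theta,\rho),\rho\,a(\theta,\rho))$ with $a>0$. In the coordinate $s$ given by $\rho=\exp(-e^{1/s})$, it is smooth and agrees to infinite order along $s=0$ with $(\theta,s)\mapsto(f(\theta,0),s)$. So we can attach a collar carrying the product action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Remove disjoint open tubular neighborhoods of the sections. Their Euler numbers $[S_j]^2$ are at most $2h-2$ in absolute value. Give them the connections of Lemma~\ref{disks}, with $S_j$ parallel whenever $|[S_j]^2|\leq h-1$. By Theorem~\ref{extension}, the induced connections on their boundaries extend over the complement. All these connections are products near the boundaries, so they glue smoothly. The remaining sections are not parallel, by \eqref{milnor}.

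(b) A cover of degree $d$ multiplies both $[S_j]^2$ and $h-1$ by $d$, so we may pass to finite covers freely. Let $\sigma$ be a maximal multicurve in the punctured fiber, possibly empty, among those with finite orbit under the monodromy. Pass to a cover over which each component of $\sigma$ is preserved with its orientation. By maximality, the monodromy preserves no multicurve in any component $Y$ of the complement of $\sigma$. By Ivanov \cite{I}, its restriction to $Y$ is then finite or contains a pseudo-Anosov class. So for each $Y$ there is an essential loop in the base whose monodromy on $Y$ is periodic or pseudo-Anosov.

By Scott \cite{S}, this loop lifts to a simple closed curve in some finite cover. If that curve separates, its lifts to a double cover which is connected over both sides do not. Components of the preimage of a nonseparating curve in any further cover are nonseparating. So over a common finite cover, every piece satisfies the hypothesis of Theorem~\ref{extension}.

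Over this cover, remove neighborhoods of the sections and cut along the circle bundles swept out by $\sigma$. A fiber of such a circle bundle can be identified with the circle of geodesics leaving the corresponding cusp of an adjacent piece. The mapping class group of the piece acts on this circle by homeomorphisms, so the Euler number satisfies Wood's bound \cite{W}. By Lemma~\ref{disks}, each of these circle bundles has a smooth flat connection. Choose one for each, and treat the neighborhoods of the sections as in (a). Extend over every piece by Theorem~\ref{extension}, and glue.
\end{proof}

\begin{rk}\label{left}
The proof shows that no cover is needed if the monodromy preserves each oriented component of a multicurve, and each complementary piece has its own nonseparating simple closed curve with periodic or pseudo-Anosov monodromy. Our method does not apply to a piece on which all such curves have reducible monodromy of infinite order. This happens for the diagonal of $\Sigma_h\times\Sigma_h$, although there the conclusion of Theorem~\ref{main}(a) is obvious.
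\end{rk}

\begin{proof}[Proof of Corollary~\ref{stab}]
The new base has genus $h+k\geq2$, and the self-intersection number of the section is unchanged. A nonseparating curve in one of the new handles has trivial monodromy. Apply Theorem~\ref{main}(a) and \eqref{milnor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
Take a sphere with five boundary components $\delta,\gamma_1,\dots,\gamma_4$. Glue $\gamma_1$ to $\gamma_4$, and join $\gamma_2$ to $\gamma_3$ by a surface of genus $g-2$. This gives a genus $g$ surface with boundary $\delta$. Write $\tau$ for Dehn twists, and put $k=h-1$. By \cite{BKM} and \cite[\S2.3]{B}, there are curves $x_i$ in the five-holed sphere, enclosing $\delta$ and $\gamma_i$, such that
\begin{equation}\label{bkm}
\tau_\delta^{2k}=\Big(\prod_{i=1}^k{}^{\tau_{x_3}^{i-1}}w\Big)\,\tau_{x_3}^k\tau_{\gamma_4}^{-k}\tau_{x_4}^k\tau_{\gamma_3}^{-k},
\qquad w=\tau_{x_1}\tau_{\gamma_2}^{-1}\tau_{x_2}\tau_{\gamma_1}^{-1}.
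\end{equation}
The lantern relation gives $\tau_\delta^{-1}w=\tau_{y'}\tau_y^{-1}$, where $y$ encloses $\gamma_1,\gamma_2$ and $y'$ encloses $\delta,\gamma_1,\gamma_2$.

Suppose that two multicurves with connected complements become isotopic when $\delta$ is capped off. Then they are related by a mapping class which becomes trivial after capping: follow the isotopy by one which returns the capping disk within the complement. Choose such classes with $\phi(x_1,\gamma_2)=(\gamma_1,x_2)$, $\psi(x_3,\gamma_4)=(\gamma_3,x_4)$ and $\chi(y')=y$. For every $m\geq1$,
\[
w=[\tau_{x_1}\tau_{\gamma_2}^{-1},\phi\,\tau_{\gamma_2}^m],\qquad \tau_\delta^{-1}w=[\tau_{y'},\chi],
\]
and the last four factors of \eqref{bkm} multiply to $[\tau_{x_3}^k\tau_{\gamma_4}^{-k},\psi]$.

Replace $2k-|n|\leq k-1$ of the factors $w$ by $\tau_\delta^{-1}w$. This expresses $\tau_\delta^{|n|}$ as a product of $h$ commutators. It defines a bundle $X_m\to\Sigma_h$ with a section, whose self-intersection number is $n$ for one of the two orientations of the base. By \eqref{milnor}, the section is never parallel.

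The monodromy group $M_m<\Map(\Sigma_g)$ is generated by $\tau_{\gamma_1}\tau_{\gamma_2}^{-1}$, $\tau_{\gamma_2}^m$, $\tau_{\gamma_3}^k\tau_{\gamma_1}^{-k}$ and possibly $\tau_y$. These curves are disjoint, so $M_m$ lifts to $\Diff^+(\Sigma_g)$ and $X_m$ is flat. The least positive power of $\tau_{\gamma_2}$ in $M_m$ is the $m$-th, and $M_m$ contains nontrivial powers of at most four Dehn twists. So the $M_m$ fall into infinitely many conjugacy classes, even in the extended mapping class group. By Johnson \cite{J}, a group is an extension of one hyperbolic surface group by another in only finitely many ways. Hence there are infinitely many isomorphism types among the groups $\pi_1(X_m)$.
\end{proof}

\end{document}
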